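# Exactly Minimax Real Time Anomaly Detection And Categorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitoring system has to label each observation as it arrives, in a stream that may enter and leave anomalous regimes any number of times. Existing exact minimax theory treats one change at a time. We solve the minimax problem for the whole stream, with no condition on the lengths or spacing of the anomalies. For two regimes with a least favourable pair of distributions, a setting that admits point anomalies, a one-dimensional penalised cost recursion attains the minimax total loss up to a constant that does not grow with the horizon. For $M$ categories of collective anomaly and any bounded loss, a recursion in $M$ numbers does the same. We also find the sharp minimax error for rare anomalies at every decision lag. Offline analysis improves on real time analysis by a factor of at most two, and a lag of half the shorter detection delay recovers the entire gain.

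## 1 Introduction

Sensors on a machine or a network keep reporting after an alarm has been raised. Faults come and go, and the operator needs to know at each moment whether the current behaviour is typical. Two kinds of departure are usually distinguished (Chandola et al., 2009). A point anomaly is an isolated outlier. A collective anomaly, or epidemic change (Levin and Kline, 1985), is a stretch of data from an atypical distribution.

Fisch et al. (2018) detect both kinds offline by minimising a penalised cost, a method known as CAPA. Fisch et al. (2020) introduce its sequential version, SCAPA. They analyse the time to the first alarm, and their simulations with many anomalies suggest that little is lost by working online. This raises two questions. What is the best real time procedure when anomalies recur, and how much worse is it than the best offline one?

For a single change the best procedure is known. The CUSUM of Page (1954) is exactly minimax for the criterion of Lorden (1971), as shown by Moustakides (1986). Ritov (1990) proved this again by letting nature choose the change time from past data, and Unnikrishnan et al. (2011) extended it to classes of distributions.

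For repeated changes, Gandy and Lau (2013) proposed a CUSUM with an upper barrier. The closest result to ours is that of Lau and Gandy (2013), who show that such charts inherit Lorden optimality for each switch taken separately. Their theorem leaves the upper barrier undetermined, and they study the total number of wrong signals by simulation. Gafni et al. (2026) consider total squared error and obtain minimax bounds that nearly match in order. Exact solutions are available when the regimes follow a known Markov chain (Gapeev, 2016; Muravlev et al., 2021). Filtering and smoothing errors for such chains are studied by Khasminskii and Zeitouni (1996), Shue et al. (2000) and Kaddouri and Ndaoud (2026).

This paper answers both questions. It gives what is, to our knowledge, the first exact minimax solution for the total loss over a stream with arbitrarily many changes. It also gives a sharp formula for the cost of working in real time.

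Section 2 states the problem and Section 3 describes the procedures. The results are in Section 4. Pseudocode and proofs are collected in the supplementary material, Section 5.

## 2 Background

Observations lie in a Euclidean space, and densities are taken with respect to a $\sigma$-finite measure $\nu$. All functions in the model are jointly measurable. At time $t$ the stream is in a *state* $e_t$. A state $e$ specifies a density $f_e$ and a *regime* $s(e)\in\{0,\dots,M\}$. Regime $0$ is typical and the others are categories of collective anomaly. We write $s_t=s(e_t)$, with $s_0=0$.

A *mechanism* chooses $e_t$, possibly at random, knowing all earlier states, observations and labels. Then $x_t$ is drawn from $f_{e_t}$. This is Ritov's form of Lorden's worst case, with no limit on the number of changes. A *procedure* $\delta$ issues a label $a_t$ from a finite set $\mathcal A$, using $x_{1:t}$ and independent randomisation. The label $a_0$ is fixed.

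Let $L(e,x,b,a)\in[0,1]$ be the loss from issuing label $a$ after label $b$. Let $k(s,e)$ be a vector, with entries in $[0,1]$, that counts anomalous activity. We assume that $k(0,e)=0$ for some state $e$ in regime $0$. Given a budget vector $\rho$ with positive entries, the worst-case risk is

$$
R_n(\delta)=\sup\Big\{\mathbb E\sum_{t=1}^nL(e_t,x_t,a_{t-1},a_t)\ :\ \mathbb E\sum_{t=1}^nk(s_{t-1},e_t)\le n\rho\Big\},
$$

where the supremum is over mechanisms.

For example, the regimes may represent a raised or lowered mean or variance, each with a range of densities. Point anomalies may be further states with arbitrary densities. The vector $k$ can then count collective and point anomalies separately.

The *two-regime model* has $M=1$, $\mathcal A=\{0,1\}$ and $a_0=0$. In it we write

$$
K_n=\sum_{t\le n}\mathbb 1\{s_{t-1}=0,s_t=1\},\qquad T_n=\sum_{t\le n}s_t,\qquad N_n=\sum_{t\le n}\mathbb 1\{a_t\ne s_t\}
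$$

for the number of collective anomalies, their total length and the number of wrong labels. The budget $\rho=(\kappa,\eta)$ means $\mathbb EK_n\le\kappa n$ and $\mathbb ET_n\le\eta n$.

## 3 Sequential CAPA With Two Penalties

We need a cost that allows for point anomalies, a suitable way of charging the penalty, and a treatment of several categories. We take these in order.

### 3.1 Point Anomalies And Unknown Parameters

In the two-regime model let $\mathcal F_j=\{f_e:s(e)=j\}$. The explicit results use the following standard condition.

**Condition LF.** There are distinct, everywhere positive densities $f_0\in\mathcal F_0$ and $f_1\in\mathcal F_1$ such that $\ell=\log(f_1/f_0)$ is stochastically largest over $\mathcal F_0$ under $f_0$, and stochastically smallest over $\mathcal F_1$ under $f_1$.

The condition holds for two known positive densities. It holds for a Gaussian increase in mean, or in variance, of unknown size above a given minimum. It continues to hold if each observation is replaced, with a small enough probability, by a point anomaly with an arbitrary density. In that case $\ell$ is the truncated log-likelihood ratio of Huber (1965).

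We write $\mathbb P_j$ for i.i.d. sampling from $f_j$, and set $S_t=\sum_{i\le t}\ell(x_i)$ and $\xi=\int\sqrt{f_0f_1}\,d\nu<1$.

### 3.2 Splitting The Penalty

Charge $-\log f_j(x_i)$ for assigning $x_i$ to regime $j$. Charge a further $-A$ for starting an anomaly and $B$ for ending one, where $A\le B$. Let $C_j(t)$ be the least cost of a segmentation of $x_{1:t}$ that ends in regime $j$. Then

$$
C_0(t)=\min\{C_0(t-1),C_1(t-1)+B\}-\log f_0(x_t),
$$
$$
C_1(t)=\min\{C_1(t-1),C_0(t-1)-A\}-\log f_1(x_t).
$$

The difference $Z_t=C_0(t)-C_1(t)$ and the last label of the best segmentation therefore satisfy

$$
Z_t=\operatorname{med}(A,Z_{t-1},B)+\ell(x_t),\qquad a_t=\mathbb 1\{Z_t>0\},\qquad Z_0=-\infty, \tag{3.1}
$$

where med is the median. Up to translation, this is the statistic of Gandy and Lau (2013). SCAPA with known densities, no length constraints and no point anomaly branch is the case $B=0$.

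### 3.3 A Dynamic Programme For Several Categories

In the general model, fix a vector of prices $\beta\ge0$. A *move* $\pi$ assigns to each regime $s$ a finitely supported distribution $\pi_s$ on states. Given a distribution $p$ on regimes and a previous label $b$, put

$$
m_j(x)=\sum_s\sum_{e:s(e)=j}p_s\pi_s(e)f_e(x),\qquad \bar L_a(x)=\sum_{s,e}p_s\pi_s(e)f_e(x)L(e,x,b,a).
$$

For functions $W=(W_a)_{a\in\mathcal A}$ of $p$, extended by $W_a(cp)=cW_a(p)$ for $c\ge0$, define

$$
(\mathcal TW)_b(p)=\sup_\pi\Big\{\int\min_a\big[\bar L_a(x)+W_a(m(x))\big]d\nu-\sum_{s,e}p_s\pi_s(e)\,\beta\cdot k(s,e)\Big\}. \tag{3.2}
$$

Recursions of this type arise in repeated games with an informed controller (Renault, 2012). Our general procedure stores a bound on the future loss for each regime. This device comes from the dual games of De Meyer (1996) and Li et al. (2017).

## 4 Theory

We begin by showing that every choice of penalties in (3.1) gives a guarantee that cannot be improved. For $y\in[A,B]$, let $Z^y_t$ be the recursion started from $Z_0=y$. Define

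$$
\alpha_j=\lim_{t\to\infty}\mathbb P_j(a_t\ne j),\qquad c=\sum_{j=0}^1\sum_{t\ge1}\mathbb P_j(Z_t^A\le0<Z_t^B).
$$

**Theorem 1.** *Assume LF and let $A\le B$ be finite. The limits $\alpha_j$ exist, and*

$$
\alpha_0\le e^{A},\qquad\alpha_1\le e^{-B},\qquad c\le\sum_{t\ge1}\big[\mathbb P_1(S_t\le-A)+\mathbb P_0(S_t>-B)\big]<\infty .
$$

*(a) For every mechanism and every $n$, procedure (3.1) satisfies*

$$
\mathbb EN_n\le\alpha_0\,\mathbb E(n-T_n)+\alpha_1\,\mathbb ET_n+c\,\mathbb EK_n .
$$

*(b) There is a mechanism, which ignores the labels, under which every procedure satisfies, for every $n$,*

$$
\mathbb EN_n\ge\alpha_0\,\mathbb E(n-T_n)+\alpha_1\,\mathbb ET_n+c\,\mathbb EK_n-c .
$$

**Proof:** Section 5.2.1.

The two bounds differ by the cost of one anomaly, however many occur. The theorem also explains why the penalty should be split. If $B=0$ then $\alpha_1\ge\mathbb P_1(\ell\le0)$, so a fixed fraction of a long anomaly is mislabelled on arrival, whatever the value of $A$.

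We next solve the general problem of Section 2. Put $C=1+1/\min_i\rho_i$.

**Theorem 2.** *For each $\beta\ge0$ there is a unique number $g(\beta)$ for which $\mathcal TW=W+g(\beta)$ has a continuous solution. Let $R=\min_{\beta\ge0}\{g(\beta)+\beta\cdot\rho\}$.*

*(a) Every procedure has $R_n(\delta)\ge nR-C$ for all $n$.*

*(b) There is a time-homogeneous procedure, storing only its last label and $M$ real numbers, with $R_n(\delta)\le nR+4C$ for all $n$.*

*(c) For each $\epsilon>0$, there is a time-homogeneous procedure with at most $|\mathcal A|\lceil8C/\epsilon\rceil^M$ memory states and $R_n(\delta)\le n(R+\epsilon)+4C$ for all $n$.*

**Proof:** Section 5.2.2.

Under LF, the minimax procedure has an explicit form for every budget. This remains so if raising or clearing an alarm has a cost. Consider the loss

$$
\lambda_0\mathbb 1\{s_t=0,a_t=1\}+\lambda_1\mathbb 1\{s_t=1,a_t=0\}+\gamma\mathbb 1\{a_t\ne a_{t-1}\}, \tag{4.1}
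$$

where $\lambda_0,\lambda_1>0$ and $\gamma\ge0$ are scaled so that the loss is at most $1$.

**Theorem 3.** *Assume LF, and take the loss (4.1) and any budget $(\kappa,\eta)$. There are barriers $A_b\le B_b$ and thresholds $\tau_1\le\tau_0$ in $[-\infty,\infty]$ such that the procedure*

$$
Z_t=\operatorname{med}(A_{a_{t-1}},Z_{t-1},B_{a_{t-1}})+\ell(x_t),\qquad a_t=\begin{cases}1,&Z_t>\tau_{a_{t-1}},\\0,&Z_t<\tau_{a_{t-1}},\end{cases}
$$

*with ties settled by one stored random bit (Algorithm 1), has $R_n(\delta)\le nR+4C$ for all $n$. The value $R$ is the same as for the known pair $f_0,f_1$.*

*If $\gamma=0$, the barriers do not depend on the label and $\tau_0=\tau_1=\log(\lambda_0/\lambda_1)$. Apart from ties, the procedure is then a translate of (3.1).*

*If $\mathcal F_j=\{f_j\}$, the conclusion also holds when a second, finitely valued label $o_t$ is issued, with an added loss $L'(s_t,x_t,o_t)\ge0$ and the total scaled to be at most $1$. The label $o_t$ is a Bayes action for log-odds $Z_t$.*

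**Proof:** Section 5.2.3.

The last part gives a minimax three-way categorisation. One takes $f_0$ to be a mixture of typical data and point anomalies, and lets $o_t$ flag the latter.

We now compare online and offline analysis. A procedure with *lag* $D\in\{0,1,\dots,\infty\}$ labels $x_t$ at time $\min(t+D,n)$, so $D=\infty$ is the offline case. Let

$$
R^{(D)}=\limsup_{n\to\infty}\frac1n\inf_\delta\ \sup\ \mathbb EN_n,
$$

with the infimum over lag-$D$ procedures and the supremum over mechanisms within the budget $(\kappa,\eta)$. Put

$$
h_1=\log\frac1\kappa,\qquad h_0=\log\frac\eta\kappa,\qquad I_j=\mathrm{KL}(f_j\,\|\,f_{1-j}),\qquad d_j=\frac{h_j}{I_j}.
$$

Here $d_1$ and $d_0$ are the delays in detecting the start and the end of an anomaly. We consider rare anomalies that are allowed to be longer than these delays:

$$
\kappa\to0,\qquad\eta\le1,\qquad\eta/(\kappa h_1)\to\infty. \tag{4.2}
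$$

**Theorem 4.** *Assume LF with $I_0,I_1<\infty$. Under (4.2), uniformly in $D$,*

$$
R^{(D)}\sim\kappa\,\max\{d_0+d_1-2D,\ d_0,\ d_1\}.
$$

*The same holds if the regime sequence must be deterministic, with $K_n\le\kappa n$ and $T_n\le\eta n$.*

**Proof:** Section 5.2.4.

The ratio of real time to offline error is therefore asymptotic to

$$
1+\frac{\min(d_0,d_1)}{\max(d_0,d_1)}\le2 .
$$

It tends to $1$ exactly when $\log(\eta/\kappa)=o(\log(1/\kappa))$, that is, when anomalies are short compared with the gaps between them on a logarithmic scale. It tends to $2$ for a Gaussian change in mean with $\eta$ fixed. In all cases a lag of $\min(d_0,d_1)/2$ is, to first order, as good as seeing the whole series. This differs from the situation under a Markov prior, where the filtering and smoothing errors have different orders (Khasminskii and Zeitouni, 1996; Shue et al., 2000).

The bound of two persists when each anomaly has its own unknown mean and variance, although LF need not hold. Let the typical parameter be $\theta_0=(0,1)$. Suppose that on each maximal anomalous stretch the data are drawn from one Gaussian law. The mechanism chooses its parameter $\theta=(\mu,\sigma^2)$ from a compact set $\Theta\subset\mathbb R\times(0,\infty)$ that excludes $\theta_0$. Define $I_j(\theta)$ and $d_j(\theta)$ from the pair $(f_{\theta_0},f_\theta)$, and let $d_j^*=\max_\theta d_j(\theta)$.

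**Theorem 5.** *In this model, under (4.2),*

$$
R^{(0)}\sim\kappa\max_{\theta\in\Theta}\{d_0(\theta)+d_1(\theta)\},\qquad R^{(D)}\sim\kappa\max(d_0^*,d_1^*)\quad\text{for }D\ge\tfrac12\min(d_0^*,d_1^*).
$$

**Proof:** Section 5.2.5.

These results have some limits. Theorems 1 to 3 are exact for mechanisms that may react to the past, as in Lorden's criterion. For change times fixed in advance we obtain only first-order optimality. The barriers in Theorem 3 come from (3.2) and are not in closed form. The typical distribution is known up to a class, and serially dependent noise is not treated.

## 5 Supplementary Material

### 5.1 Pseudocode

A *signed point* is a pair $\zeta=(z,\pm)$ with $z\in[-\infty,\infty]$. Signed points are ordered lexicographically, with $-$ before $+$. Adding a real number changes $z$ and keeps the sign. The statistic never takes the values $(-\infty,-)$ or $(\infty,+)$.

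**Algorithm 1.**

*Inputs:* for $b\in\{0,1\}$, barriers $A_b\le B_b$, a threshold $\tau_b$, and a distribution on signs for each barrier.

*Initialise:* $\zeta\leftarrow(-\infty,+)$ and $a\leftarrow0$.

For $t=1,2,\dots$:

1. If $\zeta\le(A_a,-)$, move $\zeta$ to $A_a$ and draw a new sign. Otherwise, if $\zeta\ge(B_a,+)$, move $\zeta$ to $B_a$ and draw a new sign.
2. Set $\zeta\leftarrow\zeta+\ell(x_t)$.
3. Set $a\leftarrow\mathbb 1\{\zeta\ge(\tau_a,+)\}$ and output $a_t=a$.

### 5.2 Proofs

Throughout, $\psi(z)=1/(1+e^{-z})$.

#### 5.2.1 Proof of Theorem 1

*The constants.* Put $Y_t=\operatorname{med}(A,Z_t,B)$. The recursion is monotone in its starting point, and all copies coincide after $Z^A$ first reaches $B$. Up to and including that time, $Z^A_t\ge A+S_t$. Hence

$$
\mathbb P_1(Z_t^A\le0<Z_t^B)\le\mathbb P_1(S_t\le-A)\le e^{-A/2}\xi^t .
$$

Symmetrically, the $\mathbb P_0$-probability of this event is at most $\mathbb P_0(S_t>-B)\le e^{B/2}\xi^t$. This proves the bound on $c$.

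Let $\alpha_{j,t}(y)=\mathbb P_j(a_t\ne j\mid Y_0=y)$. It is nondecreasing in $y$ for $j=0$ and nonincreasing for $j=1$. By the Markov property, $\alpha_{j,t+1}(y)$ is an average of values of $\alpha_{j,t}$. The intervals spanned by these values are thus nested, with lengths $\mathbb P_j(Z_t^A\le0<Z_t^B)$. They shrink to a point, which is $\alpha_j$.

Next, $Z_t^A\le A+\max_{i<t}(S_t-S_i)$. Time reversal and the maximal inequality for the $\mathbb P_0$-martingale $e^{S_t}$ give $\alpha_0\le e^A$. The bound on $\alpha_1$ is symmetric.

*Part (a).* Define

$$
V_0(y)=\sum_{t\ge1}[\alpha_{0,t}(y)-\alpha_{0,t}(A)],\qquad V_1(y)=V_0(B)+\sum_{t\ge1}[\alpha_{1,t}(y)-\alpha_{1,t}(B)].
$$

Then $V_0$ is nondecreasing, $V_1$ is nonincreasing, and

$$
0=V_0(A)\le V_0(B)=V_1(B)\le V_1(A)=c. \tag{5.1}
$$

The Markov property and telescoping give

$$
\mathbb E_j\big[\mathbb 1\{a_1\ne j\}+V_j(Y_1)\mid Y_0=y\big]=\alpha_j+V_j(y).
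$$

The integrand is nondecreasing in $\ell(x_1)$ for $j=0$ and nonincreasing for $j=1$. Applying LF and then (5.1), we find for any mechanism that

$$
\begin{aligned}
\mathbb E\big[\mathbb 1\{a_t\ne s_t\}+V_{s_t}(Y_t)\mid\text{past},e_t\big]&\le\alpha_{s_t}+V_{s_t}(Y_{t-1})\\
&\le\alpha_{s_t}+V_{s_{t-1}}(Y_{t-1})+c\,\mathbb 1\{s_{t-1}=0,s_t=1\}.
\end{aligned}\tag{5.2}
$$

Sum over $t$, using $V_0(Y_0)=0$ and $V_j\ge0$.

*Part (b).* We apply Ritov's construction at both barriers. The mechanism uses only $f_0$ and $f_1$. At time $t$, let $p=\psi(Z_{t-1})$ and $q=\psi(Y_{t-1})$.

- If $q>p$ and $s_{t-1}=0$, start an anomaly with probability $(q-p)/(1-p)$.
- If $q<p$ and $s_{t-1}=1$, end the anomaly with probability $(p-q)/p$.
- Otherwise keep the regime.

Suppose that $\mathbb P(s_{t-1}=1\mid x_{1:t-1})=p$, as is true for $t=1$. Then $\mathbb P(s_t=1\mid x_{1:t-1})=q$, and Bayes' formula gives $\mathbb P(s_t=1\mid x_{1:t})=\psi(Z_t)$. By induction, (3.1) minimises the probability of error at every time.

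Anomalies start only when $Y_{t-1}=A$ and end only when $Y_{t-1}=B$. Both inequalities in (5.2) are therefore equalities. So for (3.1), $\mathbb EN_n$ equals the bound in (a) minus $\mathbb EV_{s_n}(Y_n)$, and this last term is at most $c$. ∎

#### 5.2.2 Proof of Theorem 2

We use the following form of the minimax theorem (Fan, 1953). Let $y$ range over a compact convex subset of a Hausdorff topological vector space, and let $\pi$ range over a convex set. If a real function is convex and lower semicontinuous in $y$ and concave in $\pi$, then $\min_y$ and $\sup_\pi$ commute.

Fix $\beta$. Let $|\beta|$ be the sum of its entries, let $H=1+|\beta|$, and let $p_0$ be the point mass at regime $0$. The *span* of a vector is its largest entry minus its smallest.

*Step 1: a dual form of $\mathcal T$.* Let $\mathcal W$ consist of the families $W$ such that:

- $W_{a_0}(p_0)=0$, and $|W_a-W_b|\le1$ for all labels $a,b$;
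- for each $a$ and $p$ there is a vector $v$ of span at most $|\beta|$ with $p\cdot v=W_a(p)$ and $p'\cdot v\ge W_a(p')$ for all $p'$.

These functions are uniformly Lipschitz and bounded by $H$. The set $\mathcal W$ is nonempty, convex and compact in the uniform norm. For $W\in\mathcal W$,

$$
W_a(m)=\min_{v\in\mathcal V_a}m\cdot v,\qquad\mathcal V_a=\{v\in[-2H,2H]^{M+1}:p\cdot v\ge W_a(p)\text{ for all }p\}.
$$

A *response* is a measurable map $y(x)=(q_a(x),\omega_a(x))_{a\in\mathcal A}$ in which $q(x)$ is a probability vector and $\omega_a(x)\in q_a(x)\mathcal V_a$. The permitted values form a compact convex set. Responses therefore form a convex, compact and metrisable set in the weak-$*$ topology of $L^\infty(\nu)$. Put

$$
\Phi_s(y,b)=\sup_e\Big\{\int f_e\sum_a\big[q_aL(e,x,b,a)+\omega_{a,s(e)}\big]d\nu-\beta\cdot k(s,e)\Big\}.
$$

The expression in braces is affine and continuous in $y$, so $\Phi_s$ is convex and lower semicontinuous.

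Average the expression in braces with weights $p_s\pi_s(e)$. Its minimum over $y$ can be taken pointwise in $x$, which gives the braces in (3.2). Its supremum over $\pi$ is $p\cdot\Phi(y,b)$. By the minimax theorem,

$$
(\mathcal TW)_b(p)=\min_y\ p\cdot\Phi(y,b). \tag{5.3}
$$

*Step 2: the fixed point.* The vector $\Phi(y,b)$ has span at most $|\beta|$, and changing $b$ alters its entries by at most $1$. By (5.3), the map $W\mapsto\mathcal TW-(\mathcal TW)_{a_0}(p_0)$ sends $\mathcal W$ into itself. Since $\int\sum_jm_j\,d\nu=1$, the operator $\mathcal T$ is nonexpansive in the uniform norm. Schauder's theorem gives $W\in\mathcal W$ and $g$ with $\mathcal TW=W+g$. Any solution satisfies $\mathcal T^nW=W+ng$, so nonexpansiveness makes $g$ unique.

*Step 3: a procedure.* Let $v\in\mathcal V_b$. By (5.3), $\max_p\min_yp\cdot(\Phi(y,b)-v)\le g$. A second use of the minimax theorem gives a response $y$ with

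$$
\Phi_s(y,b)\le v_s+g\quad\text{for all }s. \tag{5.4}
$$

The pairs $(v,y)$ satisfying (5.4) form a compact metrisable set, so $y$ can be chosen as a Borel function of $v$. To make it jointly measurable in $(v,x)$, average it over refining finite partitions that generate the Borel sets, under a probability measure equivalent to $\nu$. Take the martingale limit where it exists, and a fixed permitted value elsewhere.

The procedure stores $a_{t-1}$ and a vector $v^{t-1}\in\mathcal V_{a_{t-1}}$, and uses the corresponding response. It draws $a_t$ from $q(x_t)$ and sets $v^t=\omega_{a_t}(x_t)/q_{a_t}(x_t)$. Write $L_t$ and $k_t$ for the loss and count at time $t$. By (5.4),

$$
\mathbb E\big[L_t-\beta\cdot k_t+v^t_{s_t}\mid\text{past},e_t\big]\le v^{t-1}_{s_{t-1}}+g .
$$

Let $\mathcal J_n(\delta,\beta)$ be the supremum of $\mathbb E\sum_{t\le n}(L_t-\beta\cdot k_t)$ over all mechanisms. Summing shows that this procedure has

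$$
\mathcal J_n(\delta,\beta)\le ng+4H. \tag{5.5}
$$

The bound survives if we lower all entries of $v^t$ by a common amount, as far as $\mathcal V_{a_t}$ allows. The vector is then determined by the $M$ differences $v_j-v_0$.

For a finite memory, cover the range $[-4H,4H]^M$ of these differences by $\lceil8H/\epsilon\rceil^M$ closed cubes of side $\epsilon$. For each label $a$ and each cube that occurs, keep one corresponding vector of $\mathcal V_a$ with the smallest $v_0$. Replacing $v^t$ by its representative raises no entry by more than $\epsilon$. This adds at most $n\epsilon$ to (5.5).

*Step 4: a mechanism.* By Step 1, the braces in (3.2) are a minimum of uniformly bounded linear functions of $p$. They are thus Lipschitz in $p$, uniformly in $\pi$. So an $\epsilon$-optimal move can be chosen as a measurable function of $(p,b)$ with finitely many values.

Let the mechanism use this move at $(p_{t-1},a_{t-1})$, and let $p_t$ be $m(x_t)$ normalised to sum to one. Against a deterministic procedure, $p_t$ is the conditional law of $s_t$ given $x_{1:t}$. Therefore

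$$
\mathbb E\big[L_t-\beta\cdot k_t+W_{a_t}(p_t)\mid x_{1:t-1}\big]\ge W_{a_{t-1}}(p_{t-1})+g-\epsilon .
$$

A randomised procedure is deterministic given its random seed. Summing over $t$ and letting $\epsilon\to0$ gives

$$
\mathcal J_n(\delta,\beta)\ge ng-H\quad\text{for every }\delta. \tag{5.6}
$$

*Step 5: the budget.* The mechanism with zero counts shows that $\mathcal J_n\ge0$. By (5.5) and (5.6), $g(\beta)=\lim_nn^{-1}\inf_\delta\mathcal J_n(\delta,\beta)$. Thus $g$ is Lipschitz with values in $[0,1]$. The minimum defining $R$ is attained at some $\beta$ with $\beta\cdot\rho\le1$, and there $H\le C$. Since $R_n(\delta)\le\mathcal J_n(\delta,\beta)+n\beta\cdot\rho$, Step 3 proves (b) and (c).

For (a), fix $\delta$ and $n$. Mechanisms can be mixed, so the attainable vectors of expected loss and counts form a convex set. The mechanism with zero counts is strictly feasible. Lagrange duality gives $\beta\ge0$ with $R_n(\delta)=\mathcal J_n(\delta,\beta)+n\beta\cdot\rho$. As $R_n(\delta)\le n$, again $\beta\cdot\rho\le1$. Now (5.6) gives $R_n(\delta)\ge nR-C$. ∎

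#### 5.2.3 Proof of Theorem 3

We build the procedure for the model with just two states, $f_0$ and $f_1$. Let $\beta=(\beta_K,\beta_T)$ attain the value $R$ of that model. Identify a distribution on regimes with the probability $p=\psi(z)$ of regime $1$. With all functions extended homogeneously, (3.2) becomes

$$
\begin{aligned}
Q_a(p)&=a\lambda_0(1-p)+(1-a)\lambda_1p-\beta_Tp+W_a(p),\\
U_b(p)&=\min_a\big[\gamma\mathbb 1\{a\ne b\}+Q_a(p)\big],\\
G_b(p)&=\int U_b\big((1-p)f_0,\,pf_1\big)\,d\nu,\\
(\mathcal TW)_b(p)&=\max_q\big[G_b(q)-\beta_K(q-p)_+\big].
\end{aligned}
$$

For $W\in\mathcal W$ these functions are concave and Lipschitz.

*Step 1: barriers.* Let $\psi(A_b)$ be the smallest maximiser of $G_b(q)-\beta_Kq$, and let $\psi(B_b)$ be the largest maximiser of $G_b$. Then $A_b\le B_b$. By concavity, $(\mathcal TW)_b$ equals $G_b$ between these two points. It has slope $\beta_K$ to their left and slope $0$ to their right. In particular,

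$$
(\mathcal TW)_b'=\operatorname{med}(0,G_b',\beta_K). \tag{5.7}
$$

*Step 2: thresholds.* Suppose that $W_1-W_0$ is nonincreasing. Then $Q_1-Q_0$ is strictly decreasing. So $U_1-U_0=\operatorname{med}(-\gamma,Q_1-Q_0,\gamma)$ is a nonincreasing function $\phi$ of $z$, and

$$
G_1(p)-G_0(p)=(1-p)\,\mathbb E_0\phi(z+\ell)+p\,\mathbb E_1\phi(z+\ell).
$$

Both expectations are nonincreasing in $z$. The second is no larger than the first, because $\ell$ is stochastically larger under $f_1$. Hence $G_1-G_0$ is nonincreasing, and by (5.7) so is $(\mathcal TW)_1-(\mathcal TW)_0$.

We may therefore apply Schauder's theorem within the closed convex subset of $\mathcal W$ on which $W_1-W_0$ is nonincreasing. Fix such a solution of $\mathcal TW=W+g$. In $U_b$, label $1$ is optimal above a threshold $z=\tau_b$ and label $0$ below it, with $\tau_1\le\tau_0$. If $\gamma=0$ then $U_0=U_1$, so $G_0=G_1$, $W_0=W_1$ and $\tau_b=\log(\lambda_0/\lambda_1)$.

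*Step 3: tangents.* For a concave Lipschitz function $F$ and a signed point $\zeta=(z,\pm)$, take the tangent to $F$ at $\psi(z)$ on the side given by the sign. Let $F[\zeta]_j$ be the value of this line at $p=j$. By concavity, $F[\zeta]_0$ is nondecreasing in $\zeta$ and $F[\zeta]_1$ is nonincreasing. We need three facts.

First, the label $a=\mathbb 1\{\zeta\ge(\tau_b,+)\}$ is optimal on the relevant side of $z$. Writing $L(j,b,a)$ for the loss (4.1),

$$
U_b[\zeta]_j=L(j,b,a)-\beta_Tj+W_a[\zeta]_j. \tag{5.8}
$$

Second,

$$
G_b[\zeta]_j=\mathbb E_j\,U_b[\zeta+\ell]_j. \tag{5.9}
$$

To see this, put $v=U_b[\zeta+\ell(x)]$. The integrand defining $G_b(p)$ equals $(1-p)f_0v_0+pf_1v_1$, and its one-sided derivative in $p$ is $f_1v_1-f_0v_0$. The difference quotients are bounded by a multiple of $f_0+f_1$. By dominated convergence, the two lines in (5.9) have the same value and slope at $p$.

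Third, if $\zeta'$ is obtained from $\zeta$ by step 1 of Algorithm 1 with label $b$, then the sign distributions can be chosen so that

$$
\mathbb E\,G_b[\zeta']_j\le W_b[\zeta]_j+g,\qquad j=0,1. \tag{5.10}
$$

If neither condition in that step applies, there is equality by Step 1. If $\zeta\le(A_b,-)$, the right side is the line of slope $\beta_K$ that supports $G_b$ at $\psi(A_b)$. For finite $A_b$ this line is a convex combination of the two one-sided tangents, and we use the weights as the sign distribution. For $A_b=\infty$ it lies above the only tangent, and we use the sign $-$. The case $\zeta\ge(B_b,+)$ is symmetric, with slope $0$.

*Step 4: verification.* Run Algorithm 1 against any mechanism for the full classes $\mathcal F_0,\mathcal F_1$. Condition on the past and on $e_t$, and write $b=a_{t-1}$ and $j=s_t$. Then

$$
\begin{aligned}
\mathbb E\big[L_t-\beta_Ts_t+W_{a_t}[\zeta_t]_{s_t}\big]&=\mathbb E\,U_b[\zeta'_{t-1}+\ell(x_t)]_j\\
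&\le\mathbb E\,G_b[\zeta'_{t-1}]_j\\
&\le W_b[\zeta_{t-1}]_j+g\\
&\le W_b[\zeta_{t-1}]_{s_{t-1}}+\beta_K\mathbb 1\{s_{t-1}=0,s_t=1\}+g .
\end{aligned}
$$

The first line is (5.8). The second uses (5.9), the monotonicity of tangents and LF. The third is (5.10). The fourth holds because the slopes of $W_b$ lie in $[0,\beta_K]$.

The tangent values of $W$ lie in $[-2H,2H]$, so summing gives (5.5). Hence $R_n(\delta)\le nR+4C$, where $R$ is the value for the pair $f_0,f_1$. Enlarging the classes cannot lower the minimax risk, so the two values agree.

For the second label, add the term

$$
\int\min_o\big[(1-p)f_0L'(0,x,o)+pf_1L'(1,x,o)\big]d\nu
$$

to $G_b$. It is concave, Lipschitz and free of $b$, so Steps 1 and 2 are unchanged. Choose $o_t$ to be optimal on the side of $Z_t$ given by the sign. Differentiating as before adds $\mathbb E_jL'(j,x,o)$ to the right side of (5.9). This is exactly the extra loss in Step 4. ∎

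#### 5.2.4 Proof of Theorem 4

Let $\Lambda=\max\{d_0+d_1-2D,d_0,d_1\}$. It has order $h_1$, because $h_0\le h_1$. Fix $\epsilon\in(0,1)$. We prove each bound up to an error $\kappa(O(\epsilon)+o(1))h_1$, uniformly in $D$. Write $\ell_1=\ell$ and $\ell_0=-\ell$.

**Lower bound.** We put priors on deterministic regime sequences that meet the budget, using only $f_0$ and $f_1$. The change of measure is of the kind used by Lai (1998). In this part, $w_j=\lfloor(1-\epsilon)d_j\rfloor$.

A *$j$-choice* consists of $J$ disjoint slots of length $w_j$, where $\log J\sim h_j$, and the following options.

- Option $0$ has probability $\epsilon$ and puts every slot in regime $1-j$.
- Option $i\ge1$ has probability $(1-\epsilon)/J$. It agrees with option $0$ before slot $i$ and puts slot $i$ in regime $j$.

Call the choice *hidden* if option $i$ also agrees with option $0$ after slot $i$. Different choices are independent. Condition on all the others, and let $\mathbb Q_i$ be the law under option $i$.

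Take $t$ in slot $i$. Unless the choice is hidden, require $t+D$ to lie in the slot too. Then $a_t$ depends only on data for which the likelihood ratio of $\mathbb Q_i$ to $\mathbb Q_0$ is $e^S$, where $S$ is the sum of $\ell_j$ over the slot. Changing measure on $\{e^S\le\epsilon J\}$ gives

$$
\epsilon\,\mathbb Q_0(a_t=j)+\frac{1-\epsilon}J\,\mathbb Q_i(a_t\ne j)\ge\frac{1-\epsilon}J\,\mathbb Q_i(e^S\le\epsilon J).
$$

The last probability tends to $1$ by the law of large numbers. Now sum over $i$ and $t$. The errors in the slots under option $0$, together with those in slot $i$ under option $i$, contribute at least $(1-\epsilon-o(1))(w_j-D)_+$ to the Bayes risk. For a hidden choice they contribute at least $(1-\epsilon-o(1))w_j$.

Let $m_1=\lceil1/\kappa\rceil$ and $m_0=\lfloor\eta/\kappa\rfloor\le m_1$. By (4.2), $w_1=o(m_0)$. We use three priors.

1. Split a typical series into blocks of length $m_1$, and fill each with a hidden $1$-choice. This gives the bound $d_1$.
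2. Make the first $\lfloor\kappa n\rfloor-1$ blocks of length $m_0$ anomalous, and fill each with a hidden $0$-choice. Leave the rest typical. This gives the bound $d_0$.
3. Split a typical series into blocks of length $m_1$, and fill the first half of each with a $1$-choice. Under option $i\ge1$, continue the anomaly into a $0$-choice whose $\lfloor m_0/(3w_0)\rfloor$ slots directly follow slot $i$. The anomaly ends just before the selected slot, or after the last slot under option $0$.

In the third prior, the errors counted for the two choices are disjoint, and the second choice is reached with probability $1-\epsilon$. This gives the bound $d_0+d_1-2D$. For small $\kappa$, every sequence used has $K_n\le\kappa n$ and $T_n\le m_0\kappa n\le\eta n$.

**Upper bound.** Now set

$$
u_j=h_j+\epsilon h_1,\qquad w_j=\Big\lceil\frac{h_j+2\epsilon h_1}{I_j}\Big\rceil,\qquad r=\lceil\sqrt{h_1}\rceil,
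$$

and let $w=\max(w_0,w_1)$ and $D'=\min\{D,\lfloor\min(w_0,w_1)/2\rfloor\}$. There is a *$j$-signal* at time $t$ if the last $w_j$ values of $\ell_j$ sum to at least $u_j$, and the last $r$ values sum to at least $0$.

Let $t_0=0$ and $j_i=i\bmod2$. Let $t_i$ be the first time $t\ge t_{i-1}+w_{j_i}$ with a $j_i$-signal. The $i$th *run* is $(t_{i-1},t_i]$, truncated at $n$. The procedure gives label $j_i$ to the last $D'+1$ points of a completed run, and $1-j_i$ to all other points of a run. Its lag is $D'\le D$.

*Step 1: probability estimates.* Let $E$ be an event that is increasing in a block of consecutive values of $\ell_j$. Condition on everything known before the block's first observation is drawn. By LF and backward induction over the block,

$$
\mathbb P(\text{regime }j\text{ throughout},\,E^c)\le\mathbb P_j(E^c),\qquad\mathbb P(\text{regime }1-j\text{ throughout},\,E)\le\mathbb P_{1-j}(E).
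$$

A *piece* of run $i$ is a maximal interval of that run in regime $j_i$. Its *excess* is the positive part of its length minus $w_{j_i}$. By the law of large numbers, $\chi=\max_j\mathbb P_j(\text{no }j\text{-signal at time }w_j)$ tends to $0$.

A piece longer than $mw_j$ has failed to signal on $m$ disjoint blocks, which has conditional probability at most $\chi^m$. So each piece has expected excess at most $w\chi/(1-\chi)$. Let $J$ now denote the number of runs, and let $X$ be the total excess. There are at most $2K_n+J$ pieces, whence

$$
\mathbb EX\le o(h_1)\,\mathbb E(K_n+J). \tag{5.11}
$$

Call run $i$ *false* if it is incomplete or if its last $r$ points all lie in regime $1-j_i$. Let $F$ be the number of false runs. The $j$-signal ending a completed false run arises in one of two ways.

- Its whole window lies in regime $1-j$. By Markov's inequality, this has conditional probability at most $e^{-u_j}$.
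- The regime changes within its window, no later than the first of the last $r$ points. The condition on those points then has conditional probability at most $\xi^r$.

At most $T_n$ windows start in regime $1$, and there are at most $2K_n$ changes. Therefore

$$
\mathbb EF\le1+ne^{-u_1}+\eta ne^{-u_0}+4\kappa nw\xi^r=1+o(1)\kappa n. \tag{5.12}
$$

*Step 2: errors within a run.* Suppose run $i$ has $k_i$ pieces and total excess $X_i$, and write $j=j_i$. We claim that it contains at most

$$
(k_i-1)w_j+(w_j-D')+2r+X_i+2w\,\mathbb 1\{\text{run }i\text{ is false}\} \tag{5.13}
$$

errors. A false run has at most $k_iw_j+X_i+D'+1$ errors, which is within this bound.

If the run is not false, compare both the truth and the output with the sequence that switches to $j$ at the start of the last piece. The truth differs from this sequence on the earlier pieces and on fewer than $r$ final points. The output differs from it on $|v-D'-1|$ points, where $v$ is the number of points from the start of the last piece to $t_i$. Now $v$ lies between $1$ and $r$ plus the length of that piece, and $D'\le w_j-D'$. This proves (5.13).

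*Step 3: counting pieces.* Mark the last point of run $i$ in regime $j_i$ if the run is not false, and its last point otherwise. Mark time $0$ for run $0$, which is not false.

Between the marks of runs $i-1$ and $i$, the regime changes at least $2k_i-2$ times. If run $i-1$ is not false, its mark is in regime $1-j_i$, and there are at least $2k_i-1$ changes. Hence

$$
\sum_i(2k_i-1)\le2K_n+F. \tag{5.14}
$$

Since $k_i\ge1$ for runs that are not false, it follows that $J\le2K_n+3F$.

Let $\Lambda'=\max\{w_0+w_1-2D',w_0,w_1\}$. The $j_i$ alternate, so $\sum_i(w_{j_i}-D')\le(J+1)\Lambda'/2$. Also $(k_i-1)w_j\le(k_i-1)\Lambda'$ unless $k_i=0$, in which case the run is false. Summing (5.13) and using (5.14),

$$
N_n\le\Lambda'K_n+4\Lambda'(F+1)+2rJ+X .
$$

By (5.11) and (5.12), $R^{(D)}\le\kappa(\Lambda'+o(h_1))$. Finally, if $D'<D$ then $w_0+w_1-2D'\le w+1$. So in all cases $\Lambda'\le\Lambda+O(\epsilon h_1)+O(1)$. ∎

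#### 5.2.5 Proof of Theorem 5

The lower bounds follow by applying Theorem 4 to each $\theta$ in a fine finite net, since the $I_j(\theta)$ are continuous and positive on $\Theta$.

For the upper bounds, keep $\epsilon$, $u_j$ and $r$. Put $w_j(\theta)=\lceil(h_j+2\epsilon h_1)/I_j(\theta)\rceil$ and $w_j=\max_\theta w_j(\theta)$.

Gaussian log-likelihood ratios are affine in the first two sample moments, with bounded coefficients on $\Theta\cup\{\theta_0\}$. The probability that these moments deviate from their means by a fixed amount is exponentially small in the sample size, uniformly in the parameter. Choose the following in order.

- A radius $\epsilon'>0$ such that $I_0(\theta')\ge(1-\epsilon/4)I_0(\theta)$ whenever $\theta,\theta'\in\Theta$ are within $\epsilon'$.
- A number $\iota>0$ such that $\mathrm{KL}(f_\theta\|f_{\theta'})\ge\iota$ for all other pairs in $\Theta$.
- A finite set $\Gamma\subset\Theta\cup\{\theta_0\}$ containing $\theta_0$, such that each $\theta\in\Theta$ has some $\varphi\in\Gamma$ with $\mathrm{KL}(f_\theta\|f_\varphi)\le\min\{\iota/2,\epsilon I_1(\theta)/4\}$.
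- An even window length $w\ge2\max(w_0,w_1)$ that is asymptotic to a sufficiently large constant times $h_1$.

Say that $\theta$ is *rejected at level $u$* if $\sum\log(f_\varphi/f_\theta)(x_i)\ge u$ for some $\varphi\in\Gamma$ and some subinterval of the last $w$ points. If all those points are drawn from $f_\theta$, this has probability at most $|\Gamma|w^2e^{-u}$.

Say that the last $r$ points *look typical* if the distance from their first two sample moments to those of $\theta_0$ is less than half the distance from the moments of $\theta_0$ to those of $\Theta$. For $r$ points from a single stretch, this judgement errs with probability at most $\xi^r$, for a new constant $\xi<1$.

A $1$-signal now means that $\theta_0$ is rejected at level $u_1$ and the last $r$ points do not look typical. A $0$-signal means that every $\theta\in\Theta$ is rejected at level $u_0$ and the last $r$ points look typical.

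With probability $1-o(1)$, uniformly in $\theta$, a block of $w_1(\theta)$ or $w_1$ points from $f_\theta$ by itself produces a $1$-signal. Likewise a block of $w_0$ typical points produces a $0$-signal. So (5.11) holds. The argument for (5.12) gives $\mathbb EF\le O(w)+o(1)\kappa n$, because $w^2\kappa^\epsilon\to0$. Steps 2 and 3 of the previous proof apply unchanged, and they prove the claim for $D\ge\frac12\min(d_0^*,d_1^*)$.

*The case $D=0$.* Switch the label at every signal for the other regime, without waiting. In addition, switch to $0$ at time $t$ if the last $r$ points look typical and the label was $0$ at some time in $(t-w,t-r]$.

Call a switch *false* if it produces a wrong label while the last $r$ points lie in one stretch. Let $F$ count false switches. They are bounded as before, except for those caused by the added rule when the whole window lies in one anomaly. Such a switch requires an error in $(t-w,t-r]$. Hence

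$$
\mathbb EF\le O(w)+o(1)\kappa n+w\xi^r\,\mathbb EN_n .
$$

From the $r$th point of a stretch onwards, errors occur in spells. There is at most one *initial* spell, starting at that point, and one spell for each false switch. By the argument for (5.11), a spell still in progress at a stopping time has expected remaining length $O(h_1)$.

Charge each anomaly with its own initial spell and that of the following typical stretch. Up to expected overruns of $o(h_1)$, these have lengths at most $w_1(\theta)$ and $w_0$ respectively. We show that if the anomaly has an initial spell, the second bound improves to $w_0(\theta)$.

Suppose first that the anomaly is shorter than $w/2$. The label was $0$ at its $r$th point. So at the $w_0(\theta)$th point of the next stretch, the added rule applies unless the last $r$ points fail to look typical. That has probability $o(1)$.

Suppose instead that the anomaly has length at least $w/2$. A block of $w/2$ points from $f_\theta$ rejects, at level $u_0$, every $\theta'$ further than $\epsilon'$ from $\theta$. This fails with probability at most $\kappa^2$ if the constant in $w$ is large enough. Summing over all possible end times, the expected number of anomalies whose last $w/2$ points fail in this way is at most $\kappa^2n$. The remaining $\theta'$ are all rejected by the next $w_0(\theta)$ typical points with probability $1-o(1)$, which gives a $0$-signal.

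Each anomaly is therefore charged at most $\Lambda''=\max_\theta\{w_0(\theta)+w_1(\theta)\}$, apart from overruns of total expectation $o(h_1)\kappa n$. Adding the first $r$ points of each stretch and the spells after false switches,

$$
\mathbb EN_n\le\kappa n\big(\Lambda''+o(h_1)\big)+O(h_1^2)+O(h_1^2\xi^r)\,\mathbb EN_n .
$$

Since $h_1^2\xi^r\to0$, dividing by $n$ and letting $n\to\infty$, then $\kappa\to0$, then $\epsilon\to0$ completes the proof. ∎
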